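\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Sns}{\mathcal{S}_{\mathrm{ns}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\len}{len}

\begin{document}
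\title{Classification of Macdonald--Koornwinder Shift Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D52, 33D45, 20C08}
\keywords{Macdonald--Koornwinder polynomials, shift operators, affine Hecke algebra}

\begin{abstract}
We classify the shift operators for the symmetric and the non-symmetric Macdonald--Koornwinder polynomials in every rank. Non-zero operators exist exactly for the shifts in an explicit lattice, which has rank five for the multivariable Koornwinder polynomials. For each such shift, the non-symmetric shift operators form a free module of rank one over the Laurent polynomials in the Cherednik operators, with a generator whose shift factors are explicit products. We deduce a presentation of the algebra of these operators and determine which symmetric shift operators extend to non-symmetric ones. Freeness of rank one persists for all complex parameters with $q$ not a root of unity, and in the Heckman--Opdam limit.
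\end{abstract}

\maketitle

\section{Introduction}
A shift operator relates a family of orthogonal polynomials to the same family with translated parameters. For the Askey--Wilson polynomials, the forward and backward operators appear in \cite{AW85} and the contiguity operators in \cite{KM89}. For the symmetric Heckman--Opdam polynomials, Opdam \cite{Op88} proved that the operators with a given admissible shift form a free module of rank one over the commuting differential operators (see also \cite[Part~I, Chapter~3]{HS94}), and Heckman \cite{He91} found an elementary construction. Examples in the $q$-case are due to Cherednik \cite{Ch95}, Macdonald \cite[\S5.9]{Mac03} and Rains \cite{Ra05}. The operators with shift zero were determined by Letzter and Stokman \cite{LS08}.

The non-symmetric theory is recent. Opdam and Toledano Laredo \cite{OTL24} announced a forward operator for the non-symmetric Heckman--Opdam polynomials, and type $BC_1$ is classified in \cite{vHvP24}. Van Horssen and Schl\"osser \cite{vHS24} classified the symmetric Askey--Wilson shift operators. They also constructed a non-symmetric one for every possible shift, but classified these only for shift zero. In higher rank, the closest work is that of van Horssen and van Pruijssen \cite{vHvP26}. They construct a forward and a backward non-symmetric operator for each linear character of the Weyl group, both for $q=1$ and in the $q$-case, and they pose a conjecture on fundamental operators for $q=1$. Their main theorems are existence statements, for shifts that span a lattice of rank at most two. In this article we determine all shift operators, symmetric and non-symmetric, for all the root data of \cite{Mac03}.

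Our definitions are wider than those of \cite{vHS24}. We allow arbitrary rational step sizes, and we do not require the operators to preserve polynomials. This will be a consequence. As in \cite{vHS24}, the parameters are indeterminates, except in the last section.

Section~\ref{sec:setup} fixes coordinates $(k_j)_{j\in J}$ on the space of labellings and recalls the results we use. In Section~\ref{sec:sym} we classify the symmetric shift operators (Theorem~\ref{thm:sym}), extending the leading-term method of \cite{vHS24} to higher rank.

Section~\ref{sec:ns} contains the main result, Theorem~\ref{thm:main}. It states that the difference-reflection operators $S$ with $SY_k^\mu=Y_{k+h}^\mu S$ for all $\mu$ form the space
\[
\Sns(h)=\begin{cases}\G_h\cdot K[Y_k]& h\in\Z^J,\\ 0&\text{otherwise,}\end{cases}
\]
where $\G_h$ acts on the non-symmetric polynomials with the explicit factors \eqref{eq:sigma}. To construct $\G_h$ we symmetrise, shift, and project back. This idea is due to \cite{vHvP26}, which builds on \cite{FV94} and \cite{Op95}. It produces an operator with superfluous factors. We remove these by a division lemma, and we show that every other shift operator is a multiple of the quotient. We then give generators and relations (Corollary~\ref{cor:algebra}) and describe the operators that preserve symmetric polynomials (Theorem~\ref{thm:restrict}).

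In Section~\ref{sec:spec} we specialise the parameters to complex numbers and also let $q\to1$. The intertwiners still form a free module of rank one (Theorem~\ref{thm:spec}), but at special parameters $\G_h$ can acquire a polynomial factor. We determine this factor except for the multiplicities of its resonant divisors, which we leave open.

\section{Setup}\label{sec:setup}
Fix one of the root data \cite[(1.4.1)--(1.4.3)]{Mac03}, of rank $n$, with lattices $L,L'$ and finite Weyl group $W_0$. We refer to (1.4.1) and (1.4.2) as the \emph{reduced case}, and to (1.4.3) as the \emph{Koornwinder case}. Put $V=\Q\otimes L=\Q\otimes L'$. Let $\Phi\subset L$ and $\Phi'\subset L'$ consist of the gradients of the indivisible roots of the affine root system and of its dual. These are reduced root systems with Weyl group $W_0$, and their roots are pairwise proportional. The longest element of $W_0$ is $w_0$.

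\begin{definition}\label{def:labels}
We define index sets $J_0\subset J$, a labelling $k=(k_j)_{j\in J}$, and parameters $p_j$ and $q_j=q^{u_j}$.
\begin{enumerate}
\item In the reduced case, $L$ and $L'$ are the weight lattices of $\Phi$ and $\Phi'$. Let $J=J_0$ index the $W_0$-orbits $\Phi_j\subset\Phi$ and the corresponding orbits $\Phi'_j\subset\Phi'$. Define $u_j>0$ by $\langle L',\beta\rangle=u_j\Z$ for $\beta\in\Phi_j$. The Hecke parameter $\tau^2$ of $\Phi_j$ is $p_j=q_j^{k_j}$, and $\rho_k=\frac12\sum_jk_j\sum_{\beta\in\Phi_j^+}\beta$.
\item In the Koornwinder case, $L=L'=\Z^n$. Let $J=\{1,\dots,5\}$, with $5$ omitted if $n=1$, and $J_0=J\setminus\{3,4\}$. Put $u_j=1$, $\Phi_j=\Phi'_j=\{\pm\epsilon_i\}$ for $j\le4$, and $\Phi_5=\Phi'_5=\{\pm\epsilon_i\pm\epsilon_{i'}:i<i'\}$. Put
\[
(p_1,\dots,p_5)=(q^{k_1},-q^{k_2},q^{k_3+\frac12},-q^{k_4+\frac12},q^{k_5}).
\]
The Koornwinder parameters are $t=p_5$ and
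\[
(a,b,c,d)=(q^{k\cdot v_1},-q^{k\cdot v_2},q^{k\cdot v_3+\frac12},-q^{k\cdot v_4+\frac12}),
\]
where $2v_1,\dots,2v_4$ are $(1,1,1,1)$, $(1,1,-1,-1)$, $(1,-1,1,-1)$, $(1,-1,-1,1)$, paired with $(k_1,\dots,k_4)$. Finally, $\rho_k=\sum_i(k_1+(n-i)k_5)\epsilon_i$.
\end{enumerate}
\end{definition}

In (2) we use Macdonald's \emph{dual} labelling as coordinates, so the unit vector $e_j\in\Z^J$ is the shift called $v_j$ in \cite{vHS24} for $j\le 4$. In both cases, each simple root $\alpha\in\Phi'$ has an index $j\in J_0$ (its orbit in (1), and $1$ or $5$ in (2)) such that
\begin{equation}\label{eq:simple}
\alpha\in\Phi'_j,\qquad\langle L,\alpha\rangle=u_j\Z,\qquad q^{\langle\rho_k,\alpha\rangle}=p_j.
\end{equation}

\begin{notation}
Let $\Lambda=\Q\oplus\bigoplus_j\Q k_j$. Let $\mathcal O$ be the group algebra over $\Q$ with basis $q^x$ ($x\in\Lambda$), and $K=\Frac\mathcal O$. For $h\in\Q^J$, a subscript $k+h$ indicates that the automorphism $k\mapsto k+h$ of $K$ has been applied.

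Put $\A=K[L]$, with basis $e^\nu$, and $F=\Frac\A$. Let $R\subset F$ be obtained from $\mathcal O[L]$ by inverting all $1-\kappa e^\nu$ with $\kappa\in\pm q^\Lambda$ and $\nu\ne0$. Put $\A'=K[L']\subset\B=K[V]$, with basis $y^\mu$. Write $\A_0,\A'_0$ for the $W_0$-invariants of $\A,\A'$. We evaluate elements of $\B$ at $\xi\in\Lambda\otimes V$ by
\[
y^\mu(\xi)=q^{-\langle\mu,\xi\rangle}.
\]
The translation $t(\mu)$ acts on $F$ by $t(\mu)e^\nu=y^\mu(\nu)e^\nu$. The algebras of \emph{difference operators} and \emph{difference-reflection operators} are
\[
\D_0=F\rtimes t(V),\qquad\D=\D_0\rtimes W_0.
\]
They act faithfully on $F$. Put $W=W_0\ltimes t(L')$, and define $\Res:\D\to\D_0$ by $\sum_wS_ww\mapsto\sum_wS_w$.

A statement holds for \emph{deep} $\lambda\in L$ if it holds whenever $\langle\lambda,\alpha\rangle$ is large for all simple $\alpha$. By independence of characters, an element of $\B$ that vanishes at $\lambda+\rho_k$ for all deep $\lambda$ is zero.
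\end{notation}

For $\lambda\in L$, let $\lambda_+$ be its dominant conjugate and $w_\lambda$ the longest element with $w_\lambda\lambda_+=\lambda$. Put $r_k(\lambda)=w_\lambda(\lambda_++\rho_k)$. For $\alpha\in\Phi'$, let $\tilde\alpha=2\alpha$ if $\alpha=\pm\epsilon_i$ in the Koornwinder case, and $\tilde\alpha=\alpha$ otherwise. Put
\[
c_\alpha=\frac{\prod_{j\in J_0:\,\alpha\in\Phi'_j}(1-p_jy^\alpha)}{1-y^{\tilde\alpha}},\qquad
C^\pm_{w,k}=\prod_{\alpha>0,\ \pm w^{-1}\alpha>0}c_\alpha,\qquad
\Pi=\prod_{\alpha>0}(1-y^{\tilde\alpha}).
\]
Finally, let $\Delta^+=\prod_j\prod_{\beta\in\Phi_j^+}(e^\beta;q_j)_\infty/(p_je^\beta;q_j)_\infty$ in the reduced case. In the Koornwinder case, $\Delta^+$ is the same product for $j=5$ times $\prod_i(x_i^2;q)_\infty/(ax_i,bx_i,cx_i,dx_i;q)_\infty$, where $x_i=e^{\epsilon_i}$.

We use the following standard facts \cite[Chapters~3--5, especially \S\S4.3, 4.4, 4.6, 5.2, 5.3, 5.7]{Mac03}.

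\begin{proposition}\label{prop:facts}\leavevmode
\begin{enumerate}
\item The affine Hecke algebra is realised in $R\rtimes W$ and preserves $\A$. Its basis element $T(\omega)$, $\omega\in W$, is a unit of $R$ times $\omega$, plus terms that are lower in the Bruhat order. The Cherednik operators $Y^\mu=Y_k^\mu$ ($\mu\in L'$) commute, and $Y^\mu=T(t(\mu))$ for dominant $\mu$. The products $T(w)Y^\mu$ ($w\in W_0$, $\mu\in L'$) form a second basis.
\item We have $Y^\mu e^\lambda=y^\mu(r_k(\lambda))e^\lambda+\text{lower terms}$. A lower weight $\nu$ either has $\nu_+<\lambda_+$ in the dominance order or lies in $W_0\lambda$. On a regular orbit, the order is the Bruhat order of the $w_\nu$. The non-symmetric polynomials $E_{\lambda,k}=e^\lambda+\text{lower terms}$ form a basis of $\A$, and $f(Y_k)E_{\lambda,k}=f(r_k(\lambda))E_{\lambda,k}$ for $f\in\A'$.
\item For $f\in\A'_0$, the operator $f(Y_k)$ is central in the Hecke algebra and $D_{f,k}=\Res f(Y_k)$ is $W_0$-invariant. The monic symmetric polynomials $P_{\lambda,k}$ form a basis of $\A_0$, and $D_{f,k}P_{\lambda,k}=f(\lambda+\rho_k)P_{\lambda,k}$. If $\lambda\in L'$ is dominant and $f_\lambda=\sum_{\mu\in W_0\lambda}y^{-\mu}$, then
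\[
D_{f_\lambda,k}=\Gamma_{\lambda,k}\,t(-\lambda)+\text{terms in $t(-\mu)$ with $\mu<\lambda$},
\]
where $\Gamma_{\lambda,k}$ is a non-zero constant multiple of $(t(-\lambda)\Delta^+)/\Delta^+$.
\item The symmetriser $U_k=\sum_{w\in W_0}\tau_wT(w)$ maps $F$ into $F^{W_0}$. For regular dominant $\lambda\in L$ and $\xi=\lambda+\rho_k$,
\[
P_{\lambda,k}=\sum_{w\in W_0}C^+_{w,k}(w\xi)E_{w\lambda,k},\qquad U_kE_{w\lambda,k}=C^-_{w,k}(w\xi)P_{\lambda,k}.
\]
\end{enumerate}
\end{proposition}

In $f(Y_{k+h})$ and $D_{f,k+h}$, the coefficients of $f$ are not shifted. By (1), we have
\begin{equation}\label{eq:pbw}
R\rtimes W=\bigoplus_{w\in W_0,\ \mu\in L'}R\,w\,Y_k^\mu,
\end{equation}
and likewise over $F$. Hence $\D=\bigoplus_{\mu\in V/L'}t(\mu)(F\rtimes W)$ is a free right $\A'$-module, where $f$ acts by right multiplication with $f(Y_k)$.

\begin{lemma}\label{lem:coprime}
Let $g_1,g_2\in\B$ be products of non-zero monomials and of binomials $1-\kappa y^\alpha$ with $\alpha\in\Phi'^+$ and $\kappa\in K^\times$. Suppose that no binomial occurs in both. If $f\in\Frac\A'$ and $fg_1,fg_2\in\B$, then $f\in\A'$.
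\end{lemma}
\begin{proof}
We may discard the monomials, which are units of $\B$. Since $\B$ is free over $\A'$ on a basis containing $1$, we have $\B\cap\Frac\A'=\A'$. Distinct binomials are coprime in the factorial ring $\A'$, and the claim follows.
\end{proof}

\section{Symmetric Shift Operators}\label{sec:sym}
\subsection{General Facts}
Fix an injective linear form $\ell:V\to\mathbb R$ that is positive on positive roots. Let $\widehat F$ be the field of series $\sum_{\nu\in L}\kappa_\nu e^\nu$ that have only finitely many terms above any given value of $\ell$. Then $F\subset\widehat F$. Identifying $t(\mu)$ with $y^\mu$, we can expand $S\in\D_0$ as
\[
S=\sum_\nu e^\nu S_\nu,\qquad S_\nu\in\B.
\]
The $\ell$-largest $\nu$ with $S_\nu\ne0$ is the \emph{top exponent} of $S$. For this $\nu$ we have $SP_{\lambda,k}=S_\nu(\lambda)e^{\lambda+\nu}+\text{$\ell$-lower terms}$. Thus $S$ is determined by its values on the $P_{\lambda,k}$ with $\lambda$ deep. In particular, $S$ is $W_0$-invariant if it maps $\A_0$ into $F^{W_0}$. Moreover, $D_{f,k}$ has top exponent $0$ and top coefficient $\xi\mapsto f(\xi+\rho_k)$.

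\begin{definition}
For $h\in\Q^J$, let $\Ss(h)$ be the space of $W_0$-invariant $S\in\D_0$ with $SD_{f,k}=D_{f,k+h}S$ for all $f\in\A'_0$. Its elements are the \emph{symmetric shift operators} with shift $h$.
\end{definition}

\begin{lemma}\label{lem:eta}
If $0\ne S\in\Ss(h)$, then $\rho_h\in L$ and the top exponent of $S$ is $-\rho_h$.
\end{lemma}
\begin{proof}
Let $\nu$ be the top exponent. Comparing top terms and cancelling $S_\nu$ gives $f(\xi+\rho_k)=f(\xi+\nu+\rho_{k+h})$ identically in $\xi$, for all $f\in\A'_0$. Taking orbit sums and comparing coefficients, we get $q^{\langle\mu,\nu+\rho_h\rangle}=1$ for all $\mu\in L'$.
\end{proof}

Define the \emph{symbol} $\eta(S)\in\B$ by $\eta(S)(\xi+\rho_k)=S_{-\rho_h}(\xi)$. The map $\eta$ is injective on $\Ss(h)$, and $\eta(D_f)=f$. It is multiplicative when each factor is taken with its own initial labelling. If $S$ preserves $\A_0$, then
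\[
SP_{\lambda,k}=\eta(S)(\lambda+\rho_k)\,P_{\lambda-\rho_h,k+h},
\]
where $P_\nu=0$ for non-dominant $\nu$.

For $h\in\Z^J$ put $\mu_h=\frac12\sum_j|h_j|\sum_{\alpha\in\Phi_j'^+}\alpha$. The coset $\mu_h+L'$ is $W_0$-stable, and $2\mu_h\in L'$.

\begin{proposition}[Cherednik, Macdonald, Rains]\label{prop:fund}
For each $j\in J$ there are operators $G_{\pm e_j}\in\Ss(\pm e_j)$ that preserve $\A_0$, lie in $t(\mu_{e_j})(R\rtimes W)$, and have the symbols
\[
\eta(G_{e_j})=\prod_{\alpha\in\Phi_j'^+}y^{-\alpha/2}(1-p_jy^\alpha),\qquad
\eta(G_{-e_j})=\prod_{\alpha\in\Phi_j'^+}y^{-\alpha/2}(1-q_jp_j^{-1}y^\alpha).
\]
\end{proposition}
\begin{proof}
The following operators have these properties up to factors in $\pm q^\Lambda$. In the reduced case and for $j=5$, take $\Res$ of the operators $G_\varepsilon,\widehat G_\varepsilon$ of \cite[\S5.9]{Mac03} (see also \cite{Ch95}), where $\varepsilon$ is the character that equals $-1$ exactly on the reflections of $\Phi_j$.

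For $j\le4$ in the Koornwinder case, take the operators of \cite[Corollary~2.4]{Ra05} and use the symmetry of $P_\lambda$ in $a,b,c,d$. They act with the factors $q^{-|\lambda|/2}\prod_i(1-\kappa q^{\lambda_i}t^{n-i})$. For the shifts $e_1,-e_1,e_2,-e_2,e_3,-e_3,e_4,-e_4$, the constant $\kappa$ is
\[
1,\quad abcd/q^2,\quad cd/q,\quad ab/q,\quad bd/q,\quad ac/q,\quad bc/q,\quad ad/q.
\]
That is, $\kappa=p_1/p_j$ for $e_j$ and $\kappa=p_1p_j/q$ for $-e_j$. Since $y^{-\epsilon_i}(\lambda+\rho_k)=p_1q^{\lambda_i}t^{n-i}$, this gives the stated symbols.
\end{proof}

For $m\in\Z$, put $\theta_j(m;z)=(p_jz;q_j)_m$ if $m\ge0$, and $\theta_j(m;z)=(q_jp_j^{-1}z;q_j)_{-m}$ if $m<0$. Let $h\in\Z^J$. Composing $|h_j|$ operators with shift $(\sgn h_j)e_j$ for each $j$, at the appropriate labellings, we obtain $G_h\in\Ss(h)$ with symbol
\begin{equation}\label{eq:gamma}
\gamma_h=\prod_{j\in J}\prod_{\alpha\in\Phi_j'^+}y^{-|h_j|\alpha/2}\,\theta_j(h_j;y^\alpha).
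\end{equation}

\subsection{The Possible Shifts}
\begin{lemma}\label{lem:lattice}
Let $0\ne S\in\Ss(h)$, and let $s\,t(-\mu)$ be the term of $S$ with $\ell(\mu)$ maximal. Then $h\in\Z^J$ and $\mu$ is dominant. If $h=0$, then $\mu\in L'$.
\end{lemma}
\begin{proof}
The set of translations occurring in $S$ is $W_0$-stable, so $\mu$ is dominant. Let $\lambda\in L'$ be regular and dominant. Comparing the coefficients of $t(-\lambda-\mu)$ in $SD_{f_\lambda,k}=D_{f_\lambda,k+h}S$ gives
\begin{equation}\label{eq:lead}
s\cdot t(-\mu)(\Gamma_{\lambda,k})=\Gamma_{\lambda,k+h}\cdot t(-\lambda)(s).
\end{equation}
For $\beta\in\Phi_j^+$ and a constant $\kappa\ne0$, call the family of hypersurfaces $e^\beta\in\kappa q_j^\Z$ a \emph{class}. Each class is stable under $t(L')$, so $t(-\lambda)(s)/s$ has total order zero along it. Hence $t(-\mu)(\Gamma_{\lambda,k})$ and $\Gamma_{\lambda,k+h}$ have the same total order along each class.

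In the reduced case and for $j=5$, the zeros of $\Gamma_{\lambda,k}$ in the direction $\beta$ lie in the class $p_j^{-1}q_j^\Z$, and its poles lie in the class $q_j^\Z$. Comparing poles gives $\langle\mu,\beta\rangle\in u_j\Z$. Comparing zeros then gives $h_j\in\Z$. This settles the reduced case.

For $\beta=\epsilon_i$ in the Koornwinder case, the poles lie in the classes $\pm q^\Z$ and $\pm q^{\frac12+\Z}$. The zeros lie in the classes of $a^{-1},b^{-1},c^{-1},d^{-1}$. As these parameters are independent, we get $2\mu_i\in\Z$ and $h\cdot v_r\equiv\mu_i\pmod\Z$ for $r=1,\dots,4$. For $j=2,3,4$, the difference $h_1-h_j$ is a sum of two of the numbers $h\cdot v_r$, so it is an integer. Finally, $h_1\in\Z$ because $\rho_h\in L$. If $h=0$, the congruences give $\mu\in\Z^n$.
\end{proof}

\subsection{Classification}
\begin{theorem}\label{thm:sym}
We have $\Ss(h)=0$ for $h\notin\Z^J$. For $h\in\Z^J$, the map $f\mapsto G_hD_{f,k}$ is a bijection $\A'_0\to\Ss(h)$. In particular, every symmetric shift operator preserves $\A_0$.
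\end{theorem}
\begin{proof}
The first claim is part of Lemma~\ref{lem:lattice}.

Let $h=0$ and $S\neq0$, with $s$ and $\mu$ as in that lemma. Both $s$ and $\Gamma_{\mu,k}$ satisfy \eqref{eq:lead}. Their ratio is therefore invariant under $t(L')$, hence constant. Subtracting a multiple of $D_{f_\mu}$ from $S$ thus lowers $\ell(\mu)$. Only finitely many dominant elements of $L'$ lie below a given value of $\ell$, so $S=D_f$ for some $f$ by induction.

Now let $h\in\Z^J$ and $S\in\Ss(h)$. The operators $G_{-h,k+h}S$ and $G_{-h,k+h}G_h$ have shift zero, so their symbols lie in $\A'_0$. Hence $\eta(S)=f\gamma_h$ for a $W_0$-invariant $f\in\Frac\A'$. It follows that $f\gamma_h$ and $f\cdot w_0\gamma_h$ both lie in $\B$. The binomials $1-\kappa y^\alpha$ in $\gamma_h$ have $\kappa\in p_j^{\sgn h_j}q^\Q$ for some $j$. Up to monomials, those in $w_0\gamma_h$ have $\kappa\in p_j^{-\sgn h_j}q^\Q$ for some $j$. No binomial occurs in both, so $f\in\A'_0$ by Lemma~\ref{lem:coprime}. Injectivity of $\eta$ gives $S=G_hD_f$, and $f$ is unique.
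\end{proof}

\section{Non-Symmetric Shift Operators}\label{sec:ns}
\begin{definition}
For $h\in\Q^J$, let $\Sns(h)$ be the right $\A'$-module of all $S\in\D$ with $SY_k^\mu=Y_{k+h}^\mu S$ for all $\mu\in L'$. Its elements are the \emph{non-symmetric shift operators} with shift $h$.
\end{definition}

\subsection{Symbols}
We pass to matrices, as is customary in the theory of the Knizhnik--Zamolodchikov equations. For $S\in\D$, define a matrix $M(S)$ over $\D_0$ by
\[
u^{-1}S=\sum_{w\in W_0}M(S)_{u,w}\,w^{-1}\qquad(u\in W_0).
\]
Then $M$ is an injective algebra homomorphism. For $g\in F$, the matrix $M(S)$ maps the vector $(w^{-1}g)_w$ to $(w^{-1}Sg)_w$. Expand $M(S)=\sum_\nu e^\nu M_\nu(S)$, with matrices $M_\nu(S)$ over $\B$. We order rows and columns by a total order that refines the Bruhat order.

\begin{lemma}\label{lem:triangular}
The matrix $M(Y_k^\mu)$ has top exponent $0$. The matrix $M_0(Y_k^\mu)$ is upper triangular, and its $w$-th diagonal entry is $\xi\mapsto y^\mu(w(\xi+\rho_k))$.
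\end{lemma}
\begin{proof}
Fix $\nu$, and let $\lambda$ be deep. In $u^{-1}Y^\mu e^{w\lambda}=\sum_vM(Y^\mu)_{u,v}\,e^{v^{-1}w\lambda}$, only $v=w$ contributes to the coefficient of $e^{\lambda+\nu}$. Thus $M_\nu(Y^\mu)_{u,w}(\lambda)$ is the coefficient of $e^{u(\lambda+\nu)}$ in $Y^\mu e^{w\lambda}$. Now apply Proposition~\ref{prop:facts}(2).
\end{proof}

\begin{proposition}\label{prop:symbol}
Let $0\ne S\in\Sns(h)$. Then $\rho_h\in L$, and $M(S)$ has top exponent $-\rho_h$. The matrix $M_{-\rho_h}(S)$ is upper triangular, and its diagonal is not zero.
\end{proposition}
\begin{proof}
Let $\nu$ be the top exponent and $N=M_\nu(S)$. Comparing top terms gives
\[
N(\xi)\,M_0(Y_k^\mu)(\xi)=M_0(Y_{k+h}^\mu)(\xi+\nu)\,N(\xi).
\]
Call $(u,w)$ a corner if $N_{u,w}$ is the only non-zero entry $N_{u',w'}$ with $u'\ge u$ and $w'\le w$. At a corner, the equation reads
\[
y^\mu(w(\xi+\rho_k))=y^\mu(u(\xi+\nu+\rho_{k+h}))
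\]
for all $\mu\in L'$, identically in $\xi$. This forces $u=w$ and $\nu=-\rho_h$. Every non-zero entry has a corner weakly below it and weakly to its left, so all claims follow.
\end{proof}

Define the \emph{symbols} $\sigma_w(S)\in\B$, for $w\in W_0$, by
\[
\sigma_w(S)(w(\xi+\rho_k))=M_{-\rho_h}(S)_{w,w}(\xi).
\]
By Proposition~\ref{prop:symbol}, they determine $S$. They are multiplicative, and $\sigma_w(f(Y))=f$.

\subsection{Formal Eigenfunctions and Division}
Let $\KK\supset K$ be a field. We write the group $\operatorname{Hom}(V,\KK^\times)$ additively. Elements of $\B$ can be evaluated at its points, and it contains $\Lambda\otimes V$. For a point $\xi$, the matrices $M(S)$ act on the space $\mathcal M_\xi$ of series $\sum_{\nu\in L}e^{\xi+\nu}\mathbf v_\nu$ with $\mathbf v_\nu\in\KK^{W_0}$ and support as in $\widehat F$.

\begin{definition}
A point $\zeta$ is \emph{non-resonant} if no $(v,\nu)\ne(1,0)$ in $W_0\times L$ satisfies $y^\mu(v\zeta+\nu)=y^\mu(\zeta)$ for all $\mu\in L'$.

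Let $f\in\A'$ be irreducible, and let $\KK$ be an algebraic closure of $\Frac(\A'/f\A')$. Extend the quotient map to a point $\zeta_f$. We call $f$ non-resonant if $\zeta_f$ is non-resonant.
\end{definition}

Part (1) of the next lemma is a vector-valued form of the construction of Harish-Chandra series, cf.\ \cite{LS08}.

\begin{lemma}\label{lem:formal}
Let $\zeta$ be non-resonant, $w\in W_0$, and $\xi=w^{-1}\zeta-\rho_k$.
\begin{enumerate}
\item The solutions in $\mathcal M_\xi$ of $M(Y_k^\mu)\Psi=y^\mu(\zeta)\Psi$ ($\mu\in L'$) form a line. It is spanned by a series $\Psi_{w,k}=e^\xi\mathbf v+\text{$\ell$-lower terms}$ with $\mathbf v_w=1$ and $\mathbf v_u=0$ for $u>w$.
\item For $S\in\Sns(h)$ we have $M(S)\Psi_{w,k}=\sigma_w(S)(\zeta)\,\Psi_{w,k+h}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The joint eigenvalues of the triangular matrices $M_0(Y_k^\mu)(\xi+\nu)$ are $y^\mu(u(w^{-1}\zeta+\nu))$, for $u\in W_0$. By non-resonance, they equal $y^\mu(\zeta)$ only for $(u,\nu)=(w,0)$. So the top term of a non-zero solution is a multiple of $e^\xi\mathbf v$, for a unique $\mathbf v$ of the stated form. This proves uniqueness.

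For existence, take the monoid generated by the exponents of the $M(Y_k^{\pm\mu})$, where $\mu$ runs through a basis of $L'$. It has finitely many elements with $\ell\ge-m$, for each $m$. Consider the series supported on this monoid, modulo the terms with $\ell<-m$. On this finite-dimensional space, the $M(Y_k^\mu)$ are commuting triangular operators in which the desired joint eigenvalue occurs exactly once. They therefore have a unique joint eigenvector with this eigenvalue and top term $e^\xi\mathbf v$. Let $m\to\infty$.

(2) The left-hand side solves the system for $k+h$. Its coefficient at $e^{\xi-\rho_h}$ is $M_{-\rho_h}(S)(\xi)\mathbf v$. By triangularity, the $w$-th coordinate of this vector is $\sigma_w(S)(\zeta)$.
\end{proof}

\begin{corollary}\label{cor:action}
Let $S\in\Sns(h)$, $\lambda\in L$, $w=w_\lambda$ and $\lambda'=\lambda-w\rho_h$. If $w_{\lambda'}=w$, or if $\sigma_w(S)(r_k(\lambda))=0$, then
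\[
SE_{\lambda,k}=\sigma_w(S)(r_k(\lambda))\,E_{\lambda',k+h}.
\]
\end{corollary}
\begin{proof}
The point $\zeta=r_k(\lambda)$ is non-resonant, because the $k_j$ are indeterminates and $\rho_k$ has trivial stabiliser. The vector $(u^{-1}E_{\lambda,k})_u$ solves the system of Lemma~\ref{lem:formal}, and the coefficient of $e^{\lambda_+}$ in its $w$-th coordinate is $1$. So it equals $\Psi_{w,k}$. If $w_{\lambda'}=w$, then $r_{k+h}(\lambda')=\zeta$, and in the same way $E_{\lambda',k+h}$ corresponds to $\Psi_{w,k+h}$.
\end{proof}

\begin{lemma}[Division]\label{lem:division}
Let $S\in\Sns(h)$ lie in $t(\mu)(F\rtimes W)$ for some $\mu\in V$. Let $f\in\A'$ be irreducible and non-resonant. If $f$ divides every $\sigma_w(S)$, then $S=S'f(Y_k)$ for some $S'\in\Sns(h)$ in $t(\mu)(F\rtimes W)$.
\end{lemma}
\begin{proof}
By \eqref{eq:pbw}, we can write $S=t(\mu)\sum_{u,\lambda}s_{u,\lambda}\,u^{-1}Y_k^\lambda$ with $s_{u,\lambda}\in F$. Put $s_u=\sum_\lambda s_{u,\lambda}\otimes y^\lambda\in F\otimes_K\A'$, and take $\zeta=\zeta_f$. By Lemma~\ref{lem:formal}(2), $M(S)\Psi_{w,k}=0$. The coordinate of this equation indexed by $1\in W_0$ gives
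\[
\sum_us_u(\zeta)\,(\Psi_{w,k})_u=0\qquad(w\in W_0).
\]
Divide each $\Psi_{w,k}$ by its leading exponential. The matrix of this system is then a unitriangular matrix plus $\ell$-lower terms, so it is invertible over the field of series with coefficients in $\KK$. The ring $F\otimes_K\KK$ is a localisation of $\KK[L]$ and thus embeds in this field. Hence $s_u(\zeta)=0$, which means $s_u\in F\otimes f\A'$. So $S=S'f(Y_k)$. Since $\D$ is torsion-free over $\A'$, the operator $S'$ inherits the intertwining property.
\end{proof}

\subsection{The Generators}
For $m\in\Z$, with $s=\sgn m$, define
\begin{align*}
\varphi_j^+(m;z)&=z^{-|m|/2}\,(q_jp_j^sz;q_j)_{|m|}&&(j\in J_0),\\
\varphi_j^-(m;z)&=q_j^{\max(0,-m)}z^{|m|/2}\,(p_j^sz^{-1};q_j)_{|m|}&&(j\in J_0),\\
\varphi_j^\pm(m;z)&=z^{\mp|m|/2}\,\theta_j(m;z^{\pm1})&&(j\notin J_0).
\end{align*}
For $h\in\Z^J$ and $w\in W_0$, put
\begin{equation}\label{eq:sigma}
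\sigma_{h,w}=\prod_{j\in J}\ \prod_{\alpha\in\Phi_j'^+}\varphi_j^{\sgn(w^{-1}\alpha)}(h_j;y^\alpha),
\end{equation}
where the sign of a root records whether it is positive or negative. Put also
\[
g_h=\prod_{j\in J_0}\prod_{\alpha\in\Phi_j'^+}\bigl(1-q_j^{\min(h_j,0)}p_jy^\alpha\bigr).
\]

\begin{lemma}\label{lem:identity}
We have $\Pi\,C^+_{w,k+h}\,C^-_{w,k}\cdot w\gamma_h=g_h\,\sigma_{h,w}$.
\end{lemma}
\begin{proof}
Compare the factors belonging to $j$ and $\alpha\in\Phi_j'^+$, with $z=y^\alpha$ and $m=h_j$. For $j\notin J_0$ they agree by definition. For $j\in J_0$, the cases $w^{-1}\alpha>0$ and $w^{-1}\alpha<0$ amount to
\begin{align*}
z^{-|m|/2}\,\theta_j(m;z)\,(1-q_j^mp_jz)&=(1-q_j^{\min(m,0)}p_jz)\,\varphi_j^+(m;z),\\
z^{|m|/2}\,\theta_j(m;z^{-1})\,(1-p_jz)&=(1-q_j^{\min(m,0)}p_jz)\,\varphi_j^-(m;z).
\end{align*}
These are immediate, except for the second one when $m<0$. There we use
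\[
(1-q_j^{-m}p_j^{-1}z^{-1})(1-p_jz)=q_j^{-m}(1-q_j^mp_jz)(1-p_j^{-1}z^{-1}).\qedhere
\]
\end{proof}

The roots $\tilde\alpha$ form a root system with weight lattice $L'$. By \cite{St75} and \cite[\S1.6]{KL87}, $\Q[L']$ is free over its $W_0$-invariants, and the pairing $(f,g)\mapsto\sum_ww(fg/\Pi)$ with values in the invariants is perfect. Let $(b_i)$ and $(b_i^*)$ be dual bases. Then
\begin{equation}\label{eq:casimir}
\sum_ifb_i\otimes b_i^*=\sum_ib_i\otimes b_i^*f\quad\text{in }\A'\otimes_{\A'_0}\A'
\end{equation}
for all $f\in\A'$. Applying independence of characters to $f=\sum_ib_i\sum_ww(b_i^*f/\Pi)$ gives
\begin{equation}\label{eq:delta}
\sum_ib_i\cdot wb_i^*=\begin{cases}\Pi&w=1,\\0&w\ne1.\end{cases}
\end{equation}

\begin{proposition}\label{prop:exist}
For each $h\in\Z^J$ there is a unique $\G_h\in\Sns(h)$ with $\sigma_w(\G_h)=\sigma_{h,w}$ for all $w$. It lies in $t(\mu_h)(R\rtimes W)$.
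\end{proposition}
\begin{proof}
Put
\[
H=\sum_ib_i(Y_{k+h})\,G_h\,U_k\,b_i^*(Y_k)\in t(\mu_h)(R\rtimes W).
\]
Both $U_k$ and $G_hU_k$ map $F$ into $F^{W_0}$, where $f(Y)$ acts as $D_f$ for $f\in\A'_0$. Hence $f(Y_{k+h})G_hU_k=G_hU_kf(Y_k)$ for such $f$. By \eqref{eq:casimir}, it follows that $H\in\Sns(h)$.

Let $\lambda$ be deep and $\xi=\lambda+\rho_k$. Proposition~\ref{prop:facts}(4) gives
\[
HE_{w\lambda,k}=C^-_{w,k}(w\xi)\,\gamma_h(\xi)\sum_{v\in W_0}C^+_{v,k+h}(v\xi)\sum_ib_i(v\xi)\,b_i^*(w\xi)\,E_{v(\lambda-\rho_h),k+h}.
\]
By \eqref{eq:delta}, only $v=w$ survives. Corollary~\ref{cor:action} and Lemma~\ref{lem:identity} now show that $\sigma_w(H)=g_h\sigma_{h,w}$.

Let $f$ be an irreducible factor of a binomial $1-q_j^mp_jy^\alpha$ in $g_h$. Suppose that $f$ is resonant. The corresponding pair $(v,\nu)$ has $v\ne1$, so $y^\mu(\zeta_f)\in q^\Q$ for some $0\ne\mu\in L'$. Since $f$ defines a hypersurface, $\mu$ is a rational multiple of $\alpha$. Then a non-zero power of $p_j$ lies in $q^\Q$, which is false. So $f$ is non-resonant, and repeated use of Lemma~\ref{lem:division} gives $H=\G_h\,g_h(Y_k)$.

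The coordinates of $H$ with respect to \eqref{eq:pbw} lie in $R[L']$, and $1/g_h$ expands as a series with coefficients in $\mathcal O$. Hence the coordinates of $\G_h$ also lie in $R[L']$. Uniqueness follows from Proposition~\ref{prop:symbol}.
\end{proof}

\subsection{Classification}
\begin{theorem}\label{thm:main}
We have $\Sns(h)=0$ for $h\notin\Z^J$. For $h\in\Z^J$, the map $f\mapsto\G_hf(Y_k)$ is a bijection $\A'\to\Sns(h)$. For all $\lambda\in L$, with $w=w_\lambda$,
\begin{equation}\label{eq:action}
\G_hE_{\lambda,k}=\sigma_{h,w}(r_k(\lambda))\,E_{\lambda-w\rho_h,k+h}.
\end{equation}
In particular, every non-symmetric shift operator preserves $\A$.
\end{theorem}
\begin{proof}
Let $0\ne S\in\Sns(h)$. For $g\in\A'$, put
\[
S^g=\Res\bigl(U_{k+h}\,S\,g(Y_k)\bigr).
\]
This operator maps $\A_0$ into $F^{W_0}$ and intertwines $D_{f,k}$ with $D_{f,k+h}$ there. So $S^g\in\Ss(h)$. Applying it to $P_{\lambda,k}$ for deep $\lambda$, and using Proposition~\ref{prop:facts}(4) and Corollary~\ref{cor:action}, we find
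\[
\eta(S^g)=\sum_ww^{-1}\bigl(g\,\sigma_w(S)\,C^+_{w,k}\,C^-_{w,k+h}\bigr).
\]
Some $\sigma_w(S)$ is non-zero. By independence of characters, $S^g\ne0$ for some $g$. Theorem~\ref{thm:sym} therefore gives $h\in\Z^J$.

Put $\psi_w=\sigma_w(S)C^+_{w,k}C^-_{w,k+h}/w\gamma_h$. By Theorem~\ref{thm:sym} again,
\[
\sum_ww^{-1}(g\psi_w)\in\A'_0\qquad\text{for all }g\in\A'.
\]
Invariance under $v^{-1}$ and independence of characters give $\psi_{wv^{-1}}=\psi_w$. So $\psi_w=\psi$ does not depend on $w$. By \eqref{eq:delta},
\[
\Pi\psi=\sum_ib_i\sum_ww(b_i^*\psi)\in\A'.
\]
The same reasoning applies to $\G_h$. Dividing the two resulting functions $\psi$, we obtain $f\in\Frac\A'$ with
\[
\sigma_w(S)=f\,\sigma_{h,w}\qquad\text{for all }w.
\]
The binomials $1-\kappa y^\alpha$ in $\sigma_{h,1}$ have $\kappa\in p_j^{\sgn h_j}q^\Q$ for some $j$. Up to monomials, those in $\sigma_{h,w_0}$ have $\kappa\in p_j^{-\sgn h_j}q^\Q$ for some $j$. Lemma~\ref{lem:coprime} gives $f\in\A'$. Since symbols determine the operator, $S=\G_hf(Y_k)$, and $f$ is unique.

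It remains to prove \eqref{eq:action}. Put $\lambda'=\lambda-w\rho_h$. By Corollary~\ref{cor:action}, it suffices to show that $\sigma_{h,w}(r_k(\lambda))=0$ when $w_{\lambda'}\ne w$. For $\nu\in L$, we have $w_\nu=w$ if and only if every simple $\alpha$ satisfies $\langle w^{-1}\nu,\alpha\rangle\ge0$, with strict inequality when $w\alpha>0$. So if $w_{\lambda'}\ne w$, there is a simple $\alpha$, with index $j$ as in \eqref{eq:simple} and $m=\langle\lambda_+,\alpha\rangle/u_j$, such that
\[
w\alpha>0\text{ and }1\le m\le h_j,\qquad\text{or}\qquad w\alpha<0\text{ and }0\le m<h_j.
\]
We have $y^{w\alpha}(r_k(\lambda))=q_j^{-m}p_j^{-1}$. In the first case, the factor $\varphi_j^+$ for the root $w\alpha$ contains $(q_j^{1-m};q_j)_{h_j}=0$. In the second, the factor $\varphi_j^-$ for the root $-w\alpha$ contains $(q_j^{-m};q_j)_{h_j}=0$.
\end{proof}

\begin{example}
Take the Koornwinder case with $n=1$. Compare \eqref{eq:action} for $\lambda>0$ with the shift factors in \cite[Section~4]{vHS24}. By Theorem~\ref{thm:main}, the operators $\G^q_\pm$, $\mathcal E^q_{1,\pm}$, $\mathcal E^q_{2,\pm}$ constructed there are scalar multiples of $\G_{\pm e_1}$, $\G_{\mp e_2}$, $\G_{\mp e_3}$. Each of them therefore generates all non-symmetric Askey--Wilson shift operators with its shift.
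\end{example}

The space $\bigoplus_h\Sns(h)$ is a ring under $S'\circ S=S'_{k+h}S$ for $S\in\Sns(h)$. We identify $\Sns(0)$ with $\A'$, and write $f^{[h]}$ for the result of applying $k\mapsto k+h$ to the coefficients of $f\in\A'$. Put $p_j'=q_jp_j$ for $j\in J_0$ and $p'_j=p_j$ otherwise, and let
\[
\pi_j=\prod_{\alpha\in\Phi_j'^+}y^{-\alpha}(1-p_j'y^\alpha)(1-p_j^{-1}y^\alpha).
\]

\begin{corollary}\label{cor:algebra}
The ring $\bigoplus_h\Sns(h)$ is a generalised Weyl algebra. It is generated by $\A'$ and the $\G_{\pm e_j}$, with the defining relations
\[
f\circ\G_{\pm e_j}=\G_{\pm e_j}\circ f^{[\pm e_j]},\qquad
\G_{-e_j}\circ\G_{e_j}=\pi_j,\qquad
\G_{e_j}\circ\G_{-e_j}=\pi_j^{[-e_j]},
\]
together with the commutation of generators $\G_{\pm e_i}$, $\G_{\pm e_j}$ for $i\ne j$ and any signs.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, $\sigma_1$ is injective on each $\Sns(h)$. Comparing $\sigma_1$ proves the relations, and shows that $\G_h$ is the product of $|h_j|$ factors $\G_{(\sgn h_j)e_j}$ for each $j$. The relations reduce any expression in the generators to the form $\sum_h\G_h\circ f_h$. This form is unique by Theorem~\ref{thm:main}.
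\end{proof}

\subsection{Restriction to Symmetric Polynomials}
For $h\in\Z^J$, put
\[
n_h=\prod_{j\in J_0,\ h_j<0}\ \prod_{\alpha\in\Phi'_j}(1-p_jy^\alpha)\in\A'_0.
\]

\begin{theorem}\label{thm:restrict}
The operator $\G_hf(Y_k)$ preserves $\A_0$ if and only if $\phi=fg_0/g_h$ lies in $n_h\A'_0$. In that case it restricts to $G_hD_\phi$.

Consequently, a symmetric shift operator $G_hD_\phi$ extends to a non-symmetric one if and only if $n_h$ divides $\phi$, and the extension is unique. In particular, $\G_h$ restricts to $G_h$ if $h_j\ge0$ for all $j\in J_0$, and otherwise $G_h$ has no extension.
\end{theorem}
\begin{proof}
Let $S=\G_hf(Y_k)$, let $\lambda$ be deep, and put $\xi=\lambda+\rho_k$. We have $\Pi C^+_{w,k}C^-_{w,k}=g_0$. Proposition~\ref{prop:facts}(4) and Lemma~\ref{lem:identity} therefore give
\[
SP_{\lambda,k}=\gamma_h(\xi)\sum_w\phi(w\xi)\,C^+_{w,k+h}(w\xi)\,E_{w(\lambda-\rho_h),k+h}.
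\]
This is symmetric if and only if it is a multiple of $P_{\lambda-\rho_h,k+h}$, that is, if and only if $\phi(w\xi)$ does not depend on $w$.

Suppose that $S$ preserves $\A_0$. Then $\phi$ is invariant, and $\Res S\in\Ss(h)$ has symbol $\gamma_h\phi$. So $\phi\in\A'_0$ by Theorem~\ref{thm:sym}. In lowest terms,
\[
\frac{g_0}{g_h}=\prod_{j\in J_0,\ h_j<0}\ \prod_{\alpha\in\Phi_j'^+}\frac{1-p_jy^\alpha}{1-q_j^{h_j}p_jy^\alpha}.
\]
Hence each factor of the numerator divides $\phi$. By invariance, so does each of the pairwise coprime factors of $n_h$.

Conversely, let $\phi\in n_h\A'_0$. Then $f=\phi g_h/g_0$ lies in $\A'$. The operators $\Res S$ and $G_hD_\phi$ agree on $P_{\lambda,k}$ for deep $\lambda$, so they are equal.
\end{proof}

For $h=(1,\dots,1)$ in the reduced case, this is a $q$-analogue of the existence and uniqueness statement in \cite[Theorem~6.2]{OTL24}.

\section{Specialisation}\label{sec:spec}
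\subsection{Two Settings}
Fix $h\in\Z^J$. By Proposition~\ref{prop:exist}, the coefficients of $\G_h$ lie in $R$, so we can specialise them in two ways.

\smallskip
\noindent(a) \emph{Complex parameters.} Take any ring homomorphism $\mathcal O\to\C$ under which $q$ is not a root of unity. Put $\mathcal D_h=t(\mu_h)(\C(L)\rtimes W)$, and let $\mathcal P=\C[L']$ act through the $Y_k^\mu$.

\smallskip
\noindent(b) \emph{The limit $q\to1$.} Consider the case (1.4.1), or the Koornwinder case with $h_2=h_4=0$. Take any $k\in\C^J$, and substitute $q^x\mapsto\exp(\hbar x)$ and $t(\mu)\mapsto\exp(-\hbar\partial_\mu)$. We obtain power series in $\hbar$ over the algebra $\mathcal D_h$ of differential-reflection operators with coefficients in $\C(L)$. Expanding a reduced expression to first order gives $Y_k^\mu=1-\hbar\,\Xi_{\mu,k}+O(\hbar^2)$, where
\[
\Xi_{\mu,k}=\partial_\mu+\sum_{\beta>0}m_\beta\langle\beta,\mu\rangle\frac{1-s_\beta}{1-e^{-\beta}}-\langle\rho_k,\mu\rangle
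\]
are the Dunkl--Cherednik operators. In the case (1.4.1), the root system is $\Phi$ and $m_\beta=k_j$ on $\Phi_j$. In the Koornwinder case it is $BC_n$, with multiplicities $2k_3$, $k_1-k_3$, $k_5$ on $\epsilon_i$, $2\epsilon_i$, $\epsilon_i\pm\epsilon_{i'}$. Our shifts thus cover the whole lattice for which Opdam's symmetric shift operators exist. Let $\mathcal P$ be the symmetric algebra of $\C\otimes V$, acting through the $\Xi_{\mu,k}$.

\smallskip
In both settings, $\mathcal D_h$ is a free right $\mathcal P$-module. This follows from \eqref{eq:pbw} in (a), and by induction on the order in (b). Let $\mathcal I(h)\subset\mathcal D_h$ be the submodule of operators that intertwine the actions of $\mathcal P$ for $k$ and $k+h$.

Elements of $R$ expand in $\widehat F$ with coefficients in $\mathcal O$. Hence the matrices $M_\nu$ specialise, and so does Lemma~\ref{lem:triangular}. In (b), the diagonal entries for $\Xi_{\mu,k}$ are $\langle\mu,w(\xi+\rho_k)\rangle$, and points are elements of $\KK\otimes V$. The proofs of Proposition~\ref{prop:symbol} and of Lemmas~\ref{lem:formal} and~\ref{lem:division} use only this triangularity, the freeness, and the fact that $L$ embeds in the group of points. These three results therefore hold in both settings.

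\begin{lemma}\label{lem:limit}
There is $\overline\G_h\in\mathcal I(h)$ with the following non-zero symbols $\overline\sigma_{h,w}$. In (a), they are the specialisations of \eqref{eq:sigma}. In (b), they are obtained from \eqref{eq:sigma} by replacing each binomial $1-q^xy^\mu$ by $\langle\mu,\cdot\rangle-x$ and each monomial by $1$.
\end{lemma}
\begin{proof}
In (a), specialise $\G_h$. In (b), the image of every $\sigma_{h,w}$ is $\hbar^m\overline\sigma_{h,w}+O(\hbar^{m+1})$, with $m$ independent of $w$. So the image of $\G_h$ is non-zero. Let $\overline\G_h$ be its lowest non-zero coefficient, which belongs to $\mathcal I(h)$. By Proposition~\ref{prop:symbol}, $\overline\G_h$ has a non-zero symbol. It must therefore be the coefficient of $\hbar^m$.
\end{proof}

\subsection{Zero Shift}
\begin{lemma}\label{lem:centraliser}
In both settings, $\mathcal I(0)=\mathcal P$.
\end{lemma}
\begin{proof}
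Let $Z\in\mathcal I(0)$.

(a) After multiplying by some $Y^\lambda$, we may write $Z=\sum z_{w,\mu}T(w)Y^\mu$ with $z_{w,\mu}\in\C(L)$ and all $\mu$ dominant. For dominant $\mu$ we have $\len(wt(\mu))=\len(w)+\len(t(\mu))$ \cite[\S2.4]{Mac03}, so $T(w)Y^\mu=T(wt(\mu))$. Let $\Omega$ be the set of those $wt(\mu)$ that occur and have the maximal length $m$.

Let $\lambda\in L'$ be regular and dominant. The group elements of length $m+\len(t(\lambda))$ in $ZY^\lambda$ are exactly those of $\Omega t(\lambda)$. The ones in $Y^\lambda Z$ lie in $t(\lambda)\Omega$. So the finite set $\Omega$ is stable under conjugation by $t(\lambda)$, and it consists of translations.

For $t(\mu)\in\Omega$, compare the coefficients of $t(\lambda+\mu)$ in $ZY^\lambda=Y^\lambda Z$. Using $Y^\mu Y^\lambda=Y^\lambda Y^\mu$, we see that $z_{1,\mu}$ is invariant under all these $t(\lambda)$, hence constant. Subtracting the terms $z_{1,\mu}Y^\mu$ lowers $m$, and we conclude by induction.

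(b) Let $Z=\sum_wZ_ww$ have order $m$. The terms of order $m+1$ in $[\Xi_\mu,Z]=0$ show that $Z_w$ has order less than $m$ for $w\ne1$. The terms of order $m$ in the identity component then show that the principal symbol of $Z_1$ has constant coefficients. Subtracting an element of $\mathcal P$ therefore lowers the order.
\end{proof}

\subsection{Non-Zero Shifts}
\begin{theorem}\label{thm:spec}
In both settings, and for all values of the parameters, $\mathcal I(h)$ is a free $\mathcal P$-module of rank one. It has a generator $\G_h^\circ$ with $\overline\G_h=\G_h^\circ\,\delta$, where $\delta\in\mathcal P$ divides $\gcd_w\overline\sigma_{h,w}$. All irreducible factors of $(\gcd_w\overline\sigma_{h,w})/\delta$ are resonant. In particular, $\overline\G_h$ is a generator whenever its symbols are coprime.
\end{theorem}
\noindent In (a), the greatest common divisor is taken after multiplication by $y^{\mu_h}$.

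\begin{proof}
Let $\delta$ be the greatest common divisor of the coordinates of $\overline\G_h$ in the free module $\mathcal D_h$, and write $\overline\G_h=\G_h^\circ\delta$. Then $\G_h^\circ\in\mathcal I(h)$, and $\delta$ divides every $\overline\sigma_{h,w}$. By Lemma~\ref{lem:division}, no non-resonant irreducible element divides all symbols of $\G_h^\circ$.

Let $S\in\mathcal I(h)$. By Lemma~\ref{lem:centraliser}, the operators $f=\overline\G_{-h,k+h}S$ and $f_0=\overline\G_{-h,k+h}\G_h^\circ$ lie in $\mathcal P$, and $f_0\ne0$. All symbols of $\overline\G_{-h,k+h}$ are non-zero. So $Sf_0$ and $\G_h^\circ f$ have the same symbols, and they are equal. The coordinates of $\G_h^\circ$ have no common factor, so $f_0$ divides $f$. Thus $S\in\G_h^\circ\mathcal P$.
\end{proof}

\begin{example}
The symbols are coprime for generic parameters. In the reduced case, with $k$ real and $0<q\le1$, they have a common factor exactly when some $j$ satisfies $2k_j\in\Z$ and $k_j(k_j+h_j)<0$. So $\overline\G_h$ generates $\mathcal I(h)$ whenever $k$ and $k+h$ are non-negative.

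The factor $\delta$ cannot be dropped in general. For type $A_2$ with $0<q<1$, $k=-\frac12$ and $h=1$, every symbol is a monomial multiple of $\prod_{\alpha>0}(1-q^{1/2}y^\alpha)$. These factors are non-resonant, so $\delta$ is their product.
\end{example}

\begin{remark}
Theorem~\ref{thm:spec} does not determine the multiplicities of the resonant factors of $\delta$. This concerns only special parameter values and does not affect the classification in Sections~\ref{sec:sym} and~\ref{sec:ns}.
\end{remark}

\end{document}
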